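\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\sprop}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
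\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for continuity of almost commutative manifolds]{The regularity threshold for the continuity of almost commutative manifolds for the spectral propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the moduli of continuity $\omega$ for which the canonical and almost commutative spectral triples over a closed connected spin manifold are continuous, for the spectral propinquity, in the $C^\omega$ topology on Riemannian metrics. In dimensions one and two, the $C^0$ topology suffices. In every higher dimension, continuity holds if and only if $\int_0^1\omega(t)^2t^{-2}\,dt<\infty$. In particular, it holds for the $C^{0,\alpha}$ topology exactly when $\alpha>\frac12$. When the integral diverges, every Dirac operator with skew-symmetric torsion is a limit of torsion-free ones, and even the eigenvalues are discontinuous at every metric. In all cases of continuity we obtain a square root rate, which is optimal.
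\end{abstract}

\maketitle
\tableofcontents

The \emph{spectral propinquity} of Latr\'emoli\`ere \cite{LatMetric,LatSpectrum} is a distance between metric spectral triples which vanishes exactly on unitarily equivalent pairs. Its basic examples are Connes' spectral triples of closed connected spin manifolds \cite{Connes89}, and their products with finite dimensional triples, called almost commutative manifolds. Farsi and Latr\'emoli\`ere \cite{FL} showed that the former vary continuously along polynomial paths of Riemannian metrics. Latr\'emoli\`ere \cite[Theorems 4.2 and 4.4]{Lat26} then proved that both kinds are continuous for the $C^1$ topology on metrics. The derivative enters through the spin connection. On the other hand, Connes' distance is continuous for the $C^0$ topology, so one may ask how much regularity is really needed.

Theorem (\ref{main-thm}) answers this question for every modulus of continuity $\omega$ and every dimension $d$. If $d\leq2$, continuity holds for the $C^0$ topology. If $d\geq3$, it holds for the $C^\omega$ topology if and only if
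\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)^2}{t^2}\,dt<\infty,
\end{equation}
and otherwise it fails at every point. Thus, for $d\geq 3$, it holds for $C^{0,\alpha}$ when $\alpha>\frac12$, and fails for $C^{0,1/2}$ and for $C^0$. Among the Sobolev spaces $H^{s,p}$ with $sp>d$, it holds exactly when $s\geq\frac12$. In the cases of continuity, the spectral propinquity is locally bounded by a multiple of the square root of the distance between the data, and this exponent cannot be raised.

\medskip

The failure of continuity has a geometric cause. In Theorem (\ref{torsion-thm}) we show that, when \eqref{dini} fails, for any metric $g$ and any $3$-form $T$ there are metrics converging to $g$ in $C^\omega$ whose spectral triples converge to that of the Dirac operator of $g$ \emph{with torsion $T$}. In dimension three, an arbitrary smooth scalar potential appears in this way.

\medskip

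Our positive results rest on Theorem (\ref{criterion-thm}), which bounds the spectral propinquity in terms of a difference of resolvents. It extends \cite[Lemma 2.3]{Lat26}, whose form of tunnel we keep, and it requires neither a common domain nor comparable graph norms. We estimate the resolvents in all dimensions by treating metrics as multipliers of the Sobolev space $H^{1/2}$, and on surfaces by solving a Beltrami equation.

\medskip

The continuity of Dirac eigenvalues for the $C^1$ topology is classical \cite{BG,Bar,Maier,Nowaczyk}. Bandara, McIntosh and Ros\'en \cite{BMR} proved continuity, in the Riesz topology, under uniformly small perturbations of the metric which obey a fixed Lipschitz bound. Our resolvent estimates need no Lipschitz bound, although they concern a weaker operator topology. Our counterexamples show that their bound cannot simply be dropped when $d\geq3$. Qiu and Wu \cite{QW} treat $W^{1,p}$ weights, $p>d$, over a fixed metric. The closest antecedent of our counterexamples is the work of Downes, Levitin and Vassiliev \cite{DLV}, who computed the second variation of the zero eigenvalue on the flat $3$-torus. Their formula is quadratic in the perturbation and of order one in its frequency, which already points to the exponent $\frac12$. The mechanism we use is also familiar from Young integration and rough paths \cite{Young,Lyons}: a very small planar curve may sweep out a definite area.

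\medskip

After recalling the spectral propinquity, we prove the resolvent criterion and specialize it to almost commutative manifolds. The next two sections contain the continuity results. The last two construct the limits with torsion and assemble the main theorem.

\section{Background: The Spectral Propinquity}

We use the conventions of \cite[Section 1]{Lat26}. Inner products are linear in the second variable.

A \emph{quantum compact metric space} $(\A,\Lip)$ consists of a unital separable C*-algebra and a seminorm on a dense Jordan-Lie subalgebra of its self-adjoint part. The seminorm vanishes at $1$, has a closed unit ball, and satisfies
\[
\max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\leq\norm{a}\Lip(b)+\Lip(a)\norm{b}.
\]
Moreover, the distance $\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ between states $\varphi,\psi$ must induce the weak* topology. This last condition holds if and only if $\{a:\Lip(a)\leq1,\varphi(a)=0\}$ is totally bounded for some state $\varphi$ \cite{OR}. If $q$ is the diameter of the state space, then for every state $\varphi$,
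\begin{equation}\label{diam-eq}
\norm{a-\varphi(a)}\leq q\,\Lip(a).
\end{equation}

A spectral triple $(\A,\Hi,D)$ is \emph{metric} when the seminorm $\Lip(a)=\norm{[D,a]}$, defined on the self-adjoint elements which preserve $\dom D$ and have bounded commutator, makes $\A$ a quantum compact metric space. We write $\DN(\xi)=\norm{\xi}+\norm{D\xi}$ for the graph norm.

\begin{definition}[\cite{LatMetric,LatSpectrum}]
A \emph{tunnel} between metric spectral triples $(\A_j,\Hi_j,D_j)$, $j\in\{1,2\}$, consists of the following data.
\begin{enumerate}
\item Quantum compact metric spaces $(\mathfrak D,\mathsf T)$ and $(\mathfrak E,\mathsf Q)$, and a $\mathfrak D$-$\mathfrak E$ C*-correspondence $\mathscr J$.
\item A densely defined norm $\TN\geq\norm{\cdot}$ on $\mathscr J$ with compact unit ball, such that $\TN(a\zeta)\leq(\norm a+\mathsf T(a))\TN(\zeta)$, and such that $\mathsf Q$ is at most $2\TN(\zeta)\TN(\zeta')$ on the real and imaginary parts of $\inner{\zeta}{\zeta'}$.
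\item Surjective morphisms of C*-correspondences from $(\mathscr J,\mathfrak D,\mathfrak E)$ to $(\Hi_j,\A_j,\C)$, under which $\DN_j$, $\Lip_j$ and $0$ are the quotients of $\TN$, $\mathsf T$ and $\mathsf Q$. We write $\Pi_j:\mathscr J\to\Hi_j$ for the module maps.
\end{enumerate}
The \emph{extent} is the largest of the four Hausdorff distances between the state space of $\mathfrak D$ or $\mathfrak E$ and the image in it of the state space of one of its two quotients. The \emph{$\varepsilon$-separation} is the Hausdorff distance between the unit balls of $\DN_1$ and $\DN_2$, where $\xi$ and $\eta$ are at distance
\[
\sup\left\{\left|\inner{\xi}{e^{itD_1}\Pi_1\zeta}-\inner{\eta}{e^{itD_2}\Pi_2\zeta}\right|:0\leq t\leq\tfrac1\varepsilon,\ \TN(\zeta)\leq1\right\}.
\]
The \emph{spectral propinquity} $\sprop$ is the minimum of $\frac{\sqrt2}{2}$ and the infimum of those $\varepsilon>0$ for which some tunnel has extent and $\varepsilon$-separation less than $\varepsilon$.
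\end{definition}

\begin{theorem}[{\cite{LatMetric}, \cite[Theorem 2.2]{Lat26}}]\label{known-thm}
The spectral propinquity is a metric on the unitary equivalence classes of metric spectral triples. If $(\A_n,\Hi_n,D_n)$ converges to $(\A,\Hi,D)$ and $a<b$ lie outside $\Sp(D)$, then $D_n$ and $D$ eventually have the same number of eigenvalues in $[a,b]$, counted with multiplicity, and these eigenvalues, listed in order, converge.
\end{theorem}

\section{A resolvent estimate for the spectral propinquity}

\begin{notation}
For self-adjoint operators $D_1,D_2$ on the same Hilbert space, we set
\[
\gap(D_1,D_2)\coloneqq\norm{(D_1+i)^{-1}-(D_2+i)^{-1}}.
\]
\end{notation}

\begin{lemma}\label{gap-lemma}
Let $\delta=\gap(D_1,D_2)$.
\begin{enumerate}
\item For each $\xi\in\dom D_1$ there is $\eta\in\dom D_2$ with $\norm{\xi-\eta}=\norm{D_1\xi-D_2\eta}\leq\delta\norm{(D_1+i)\xi}$.
\item If for each $\xi$ in a core of $D_1$ there is $\eta\in\dom D_2$ with $\norm{\xi-\eta}+\norm{D_1\xi-D_2\eta}\leq\varepsilon\norm{(D_1+i)\xi}$, then $\delta\leq2\varepsilon$.
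\item If $B_1,B_2$ are bounded and self-adjoint, then
\[
\gap(D_1+B_1,D_2+B_2)\leq2(1+\norm{B_1})\big((2+\norm{B_2})\delta+\norm{B_1-B_2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\eta=(D_2+i)^{-1}(D_1+i)\xi$. For (2), the vectors $u=(D_1+i)\xi$ are dense, and
\[
(D_2+i)^{-1}u-\xi=(D_2+i)^{-1}\big(u-(D_2+i)\eta\big)+\eta-\xi
\]
has norm at most $2\varepsilon\norm u$. For (3), apply (2) to $D_1+B_1$ and $D_2+B_2$ with the vector $\eta$ from (1), and use $\norm\xi\leq\norm{(D_1+i)\xi}\leq(1+\norm{B_1})\norm{(D_1+B_1+i)\xi}$.
\end{proof}

\begin{theorem}\label{criterion-thm}
Let $(\A,\Hi,D_1)$ and $(\A,\Hi,D_2)$ be metric spectral triples for the same representation of $\A$. Suppose that $\Lip_1$ and $\Lip_2$ have the same domain, and that $(1+\kappa)^{-1}\Lip_1\leq\Lip_2\leq(1+\kappa)\Lip_1$ for some $\kappa\geq0$. If $q$ is the diameter of the state space for $\Lip_1$ and $\delta=\gap(D_1,D_2)$, then
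\[
\sprop\big((\A,\Hi,D_1),(\A,\Hi,D_2)\big)\leq\sqrt\delta+6\delta+2q\kappa.
\]
\end{theorem}

\begin{proof}
Fix $r>\max\{3\delta,q\kappa\}$ and a state $\varphi$ of $\A$. On $\A\oplus\A$, $\Hi\oplus\Hi$ and $\C^2$, with coordinatewise operations, define
\begin{align*}
\mathsf T(a,b)&=\max\{\Lip_1(a),\Lip_2(b),\norm{a-b}/r\},\\
\TN(\xi,\eta)&=\max\{\DN_1(\xi),\DN_2(\eta),\norm{\xi-\eta}/r\},\qquad\mathsf Q(z,w)=|z-w|/r.
\end{align*}
The three Leibniz inequalities follow from those of the two triples and from $\norm{xx'-yy'}\leq\norm x\norm{x'-y'}+\norm{x-y}\norm{y'}$, applied to products, module actions and inner products. The unit balls are closed, and that of $\TN$ lies in a product of compact sets. If $\mathsf T(a,b)\leq1$ and $\varphi(a)=0$, then $|\varphi(b)|\leq r$, so such pairs form a totally bounded set.

We check the quotient conditions for the coordinate projections. Let $\{j,k\}=\{1,2\}$. If $\Lip_j(a)\leq1$, then $b=(a+\kappa\varphi(a))/(1+\kappa)$ satisfies $\Lip_k(b)\leq1$, and $\norm{a-b}\leq q\kappa<r$ by \eqref{diam-eq}. If $\DN_j(\xi)\leq1$, Lemma (\ref{gap-lemma})(1) gives $\eta_0$ with $\norm{\xi-\eta_0}\leq\delta$ and $\DN_k(\eta_0)\leq1+2\delta$. Then $\eta=\eta_0/(1+2\delta)$ satisfies
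\begin{equation}\label{lift-eq}
\DN_k(\eta)\leq1,\qquad\norm{\xi-\eta}\leq3\delta<r.
\end{equation}
So we have a tunnel. A state $(a,b)\mapsto s\varphi_1(a)+(1-s)\varphi_2(b)$ is within $r$ of the pullback of $s\varphi_1+(1-s)\varphi_2$ by either projection, and similarly over $\C^2$. Hence the extent is at most $r$.

For $\xi\in\dom D_j$ and $\zeta\in\dom D_k$, put $u=(D_j+i)\xi$ and $v=(D_k-i)\zeta$. Then
\[
\inner{D_j\xi}{\zeta}-\inner{\xi}{D_k\zeta}=\inner{u}{\zeta}-\inner{\xi}{v}=\inner{\big((D_k+i)^{-1}-(D_j+i)^{-1}\big)u}{v},
\]
whose modulus is at most $\delta\,\DN_j(\xi)\DN_k(\zeta)$. Each unitary group preserves its own graph norm. Differentiating $s\mapsto\inner{e^{-isD_j}\xi}{e^{i(t-s)D_k}\zeta}$ therefore gives
\[
\left|\inner{\xi}{(e^{itD_j}-e^{itD_k})\zeta}\right|\leq t\delta\,\DN_j(\xi)\DN_k(\zeta)\qquad(t\geq0).
\]
If $\DN_j(\xi)\leq1$, $\eta$ is as in \eqref{lift-eq}, and $\TN(\zeta_1,\zeta_2)\leq1$, it follows that
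\[
\left|\inner{\xi}{e^{itD_j}\zeta_j}-\inner{\eta}{e^{itD_k}\zeta_k}\right|\leq\norm{\zeta_j-\zeta_k}+t\delta+\norm{\xi-\eta}\leq2r+t\delta.
\]
For $\varepsilon>\sqrt\delta+2r$, the $\varepsilon$-separation is thus at most $2r+\delta/\varepsilon<\varepsilon$. Let $r$ decrease to $\max\{3\delta,q\kappa\}$.
\end{proof}

The square root is inherent in the spectral propinquity, as the next lemma shows.

\begin{lemma}\label{lower-lemma}
Let $(\A_j,\Hi_j,D_j)$, $j\in\{1,2\}$, be metric spectral triples. Let $\lambda\in\Sp(D_1)$, $\ell=1+|\lambda|$, and let $\Delta$ be the distance from $\lambda$ to $\Sp(D_2)$. Then the spectral propinquity between the triples is at least $\min\{1,\sqrt\Delta\}/(80\ell^4)$.
\end{lemma}

\begin{proof}
It suffices to consider a tunnel whose $\varepsilon$-separation is less than $\varepsilon$, with $\varepsilon<1/(80\ell^4)$. Let $\xi$ be a unit eigenvector for $\lambda$. There is $\eta$ with $\DN_2(\eta)\leq\ell$ and
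\[
\left|e^{it\lambda}\inner{\xi}{\Pi_1\zeta}-\inner{\eta}{e^{itD_2}\Pi_2\zeta}\right|\leq\ell\varepsilon\,\TN(\zeta)\qquad(0\leq t\leq1/\varepsilon).
\]
By compactness, every vector in $\dom D_j$ has a lift whose $\TN$-norm equals its graph norm. Lifting $\xi$ and taking $t=0$ gives $\norm\eta\geq1/(2\ell)$. Lifting $\xi'\in\dom D_2$ and comparing the times $0$ and $t$ gives
\[
\left|\inner{\eta}{(1-e^{it(D_2-\lambda)})\xi'}\right|\leq2\ell\varepsilon\,\DN_2(\xi').
\]
Let $P$ be the spectral projection of $D_2$ for $[-4\ell^2,4\ell^2]$. Then $\norm{\eta-P\eta}\leq1/(4\ell)$, so $\norm{P\eta}\geq1/(4\ell)$. Letting $\xi'$ range over the range of $P$, we get
\[
\norm{(1-e^{-it(D_2-\lambda)})P\eta}\leq10\ell^3\varepsilon.
\]
The mean of $|1-e^{-itx}|^2$ over $t\in[0,1/\varepsilon]$ is $2-2\sin(x/\varepsilon)/(x/\varepsilon)$, which is at least $\frac14\min\{1,x^2/\varepsilon^2\}$. By the spectral theorem, $\min\{1,\Delta/\varepsilon\}\leq80\ell^4\varepsilon<1$. Hence $\Delta\leq80\ell^4\varepsilon^2$.
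\end{proof}

\section{Almost commutative manifolds in a moving frame}

From now on, $M$ is a closed connected manifold of dimension $d\geq1$ with a fixed orientation and spin structure, and $\mathcal R(M)$ is its set of smooth Riemannian metrics. For $g\in\mathcal R(M)$, the Dirac operator $D_g$ is self-adjoint on $L^2(\Sigma^gM)$, with domain the Sobolev space $H^1$, and the smooth spinors form a core \cite{Friedrich}. In a spin frame over an oriented orthonormal frame $(e_j)$, Clifford multiplication by $e_j$ is a constant skew-adjoint matrix $C_j$, with $C_jC_k+C_kC_j=-2\delta_{jk}$. A smooth real $3$-form $T$ acts by the self-adjoint endomorphism
\[
c_g(T)=\sum_{j<k<l}T(e_j,e_k,e_l)C_jC_kC_l.
\]
We call $D_g+c_g(T)$ the Dirac operator with torsion $T$, which fixes our normalization of the torsion.

\begin{notation}
A \emph{modulus of continuity} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes only at $0$. For a function $f$ on a Euclidean space, we set
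\[
\norm f_\omega=\norm f_\infty+\sup_{x\neq y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}.
\]
Any function norm is extended to tensors on $M$ by summing the norms of their components in a fixed finite atlas, multiplied by a subordinate partition of unity. For the norms used here, other choices give equivalent norms. The $C^\omega$ topology on $\mathcal R(M)$ is the one induced by $\norm\cdot_\omega$. The letter $C$ denotes constants which do not depend on the varying data.
\end{notation}

Fix $g$. Let $b$ be a smooth automorphism of $TM$ whose pointwise operator norm distance to the identity is less than $1$, and define $h\in\mathcal R(M)$ by $h(bX,bY)=g(X,Y)$. Then $b$ sends $g$-orthonormal frames to $h$-orthonormal frames. Following the path $1+s(b-1)$, $0\leq s\leq1$, lifts this map to spin frames. This gives a fiberwise unitary $\beta:\Sigma^hM\to\Sigma^gM$, whose matrix is the identity in corresponding spin frames. For positive $b$, this is the construction of \cite{BG}. With $\varrho=(\mathrm{vol}_h/\mathrm{vol}_g)^{1/2}$, the map $U_b=\varrho\beta$ is a $C(M)$-linear unitary from $L^2(\Sigma^hM)$ onto $L^2(\Sigma^gM)$. We set $D_b=U_bD_hU_b^*$.

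\begin{lemma}\label{frame-lemma}
Let $f_j=be_j=\sum_pb_{jp}e_p$, and write $[f_j,f_k]=\sum_l\gamma_{jkl}f_l$. Then
\begin{equation}\label{frame-eq}
D_b=\sum_jC_j\left(f_j+\tfrac12\dv_gf_j\right)+\frac14\sum_{j<k<l}(\gamma_{jkl}+\gamma_{klj}+\gamma_{ljk})C_jC_kC_l.
\end{equation}
If $[e_p,e_q]=\sum_s\gamma^0_{pqs}e_s$, then, summing over $p,q,s$,
\begin{equation}\label{gamma-eq}
\begin{split}
\dv_gf_j&=e_p(b_{jp})+b_{jp}\dv_ge_p,\\
\gamma_{jkl}&=\big(b_{jp}e_p(b_{kq})-b_{kp}e_p(b_{jq})\big)(b^{-1})_{ql}+b_{jp}b_{kq}\gamma^0_{pqs}(b^{-1})_{sl}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
With $\Gamma_{jkl}=h(\nabla^h_{f_j}f_k,f_l)$, we have $D_h=\sum_jC_jf_j+\frac14\sum_{j,k,l}\Gamma_{jkl}C_jC_kC_l$ \cite{Friedrich}. The terms with a repeated index add up to $\frac12\sum_k(\dv_hf_k)C_k$. For distinct indices, $C_jC_kC_l$ is alternating, and Koszul's formula $2\Gamma_{jkl}=\gamma_{jkl}-\gamma_{klj}+\gamma_{ljk}$ gives the second sum in \eqref{frame-eq}. Since $\dv_hX=\dv_gX+2X(\log\varrho)$, conjugation by $\varrho$ turns $X+\frac12\dv_hX$ into $X+\frac12\dv_gX$. Finally, \eqref{gamma-eq} is the product rule.
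\end{proof}

We now add the finite dimensional factor. Let $\B$ act faithfully and unitally on a finite dimensional Hilbert space $\mathscr F$. Let $\mathcal I$ be the set of self-adjoint $F$ for which $(\B,\mathscr F,F)$ is metric, with the norm topology. We fix one of the three products of \cite[Section 4]{Lat26}. Each has an operator of the form $D\otimes J+\Phi(F)$ on $L^2(\Sigma^gM)\otimes\mathscr K$:
\begin{enumerate}
\item for $d$ even, $\mathscr K=\mathscr F$, $J=1$ and $\Phi(F)=\theta\otimes F$, where $\theta$ is the chirality;
\item for $d$ odd, given a grading $\theta$ of $\mathscr F$ commuting with $\B$, we restrict $\mathcal I$ to operators anticommuting with $\theta$, and take $\mathscr K=\mathscr F$, $J=\theta$ and $\Phi(F)=1\otimes F$;
\item for $d$ odd, $\mathscr K=\mathscr F\otimes\C^2$, $J=1\otimes\theta_1$ and $\Phi(F)=1\otimes F\otimes\theta_2$, where $\theta_1,\theta_2$ are anticommuting self-adjoint unitaries.
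\end{enumerate}
In each case $J$ is a self-adjoint unitary commuting with $\B$, and $\Phi(F)$ anticommutes with each $C_j\otimes J$. We set
\[
\X(g,F,T)\coloneqq\big(C(M,\B),\ L^2(\Sigma^gM)\otimes\mathscr K,\ (D_g+c_g(T))\otimes J+\Phi(F)\big),
\]
and $\X(g,F)\coloneqq\X(g,F,0)$. The canonical triple of $(M,g)$ is obtained for $\B=\mathscr F=\C$ and $F=0$.

By \cite[Theorem 4.4 and its proof]{Lat26}, the triple $\X(g,F)$ is metric, its commutator domain consists of the $\B$-valued Lipschitz functions, and the commutator with such a function $f$ is, almost everywhere,
\begin{equation}\label{comm-eq}
\sum_j(C_j\otimes J)\,e_j(f)+[\Phi(F),f].
\end{equation}
The same holds for $\X(g,F,T)$, since the torsion term is bounded and commutes with $C(M,\B)$.

\begin{lemma}\label{reduction-lemma}
Fix $g$, $F$ and $T$. If $\norm{b-1}_\infty+\norm{G-F}$ is small enough, with $G\in\mathcal I$, then for every $3$-form $T'$,
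\[
\sprop\big(\X(h,G,T'),\X(g,F,T)\big)\leq C\big(\delta+\norm{b-1}_\infty+\norm{G-F}\big)^{1/2},
\]
where $\delta=\gap\big(U_b(D_h+c_h(T'))U_b^*,\ D_g+c_g(T)\big)$.
\end{lemma}

\begin{proof}
Transport $\X(h,G,T')$ by $U_b\otimes1$, which preserves the chirality. Changing the sign of both operators does not change their gap, so neither does tensoring them with $J$. By Lemma (\ref{gap-lemma})(3), the gap between the two product operators is at most $C(\delta+\norm{G-F})$.

Let $\Lip$ and $\Lip'$ be the seminorms of $\X(g,F,T)$ and $\X(h,G,T')$, and let $q$ be the diameter for $\Lip$. The anticommutator of \eqref{comm-eq} with $C_k\otimes J$ is $-2e_k(f)$, so $\norm{e_k(f)}\leq\Lip(f)$ almost everywhere. For any state $\varphi$, the two commutators with $f$ differ by
\[
\sum_j(C_j\otimes J)\,(f_j-e_j)(f)+[\Phi(G-F),f-\varphi(f)].
\]
By \eqref{diam-eq}, $|\Lip'(f)-\Lip(f)|\leq(C\norm{b-1}_\infty+2q\norm{G-F})\Lip(f)$. Theorem (\ref{criterion-thm}) now applies, and its linear terms are absorbed in the square root because $\sprop\leq1$.
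\end{proof}

\section{Continuity from the multiplier norm of $H^{1/2}$}

For a smooth function $f$ on $M$, let $\norm f_\Mult$ be the sum of $\norm f_\infty$ and the norm of multiplication by $f$ on $H^{1/2}(M)$. This norm is submultiplicative. By duality, it also bounds the norm of multiplication by $f$ on $H^{-1/2}(M)$.

\begin{theorem}\label{mult-thm}
Let $g\in\mathcal R(M)$ and $F\in\mathcal I$. If $\norm{h-g}_\Mult+\norm{G-F}$ is small enough, then
\[
\sprop\big(\X(h,G),\X(g,F)\big)\leq C\big(\norm{h-g}_\Mult+\norm{G-F}\big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $\varepsilon=\norm{h-g}_\Mult$. Write $h(X,Y)=g((1+A)X,Y)$ and put $b=(1+A)^{-1/2}$. On endomorphisms of $TM$, the norm $\norm\cdot_\Mult$ is submultiplicative up to a constant, and $\norm A_\Mult\leq C\varepsilon$. The binomial series then gives
\[
\norm{b-1}_\Mult+\norm{b^{-1}-1}_\Mult\leq C\varepsilon.
\]

Let $V=D_b-D_g$, and let $\chi$ belong to a fixed partition of unity subordinate to contractible charts. Call \emph{small} the entries of $b-1$ and $b^{-1}-1$ in the local frame, multiplied by a fixed cutoff equal to $1$ near $\supp\chi$. By \eqref{frame-eq} and \eqref{gamma-eq}, $\chi V$ is a finite sum of operators
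\[
P\,\pi,\qquad P\,\pi\,e_p,\qquad P\,\pi\,e_p(m).
\]
Here $P$ is a fixed smooth matrix function supported in $\supp\chi$, $m$ is small, and $\pi$ is a product of small functions, which is nonempty in the first two cases. As in \cite{BMR}, we write multiplication by $e_p(m)$ as $e_p\circ m-m\circ e_p$. Each $e_p$ is locally bounded from $H^{1/2}$ to $H^{-1/2}$, and each small function has norm at most $C\varepsilon$ on both spaces. Therefore
\[
\norm{V\psi}_{H^{-1/2}}\leq C\varepsilon\norm\psi_{H^{1/2}}\qquad(\psi\in H^1).
\]

By ellipticity, $R=(D_g+i)^{-1}$ extends to a bounded map from $H^{-1/2}$ to $H^{1/2}$. Let $u\in L^2$ and $\psi=(D_b+i)^{-1}u\in H^1$. Then $\psi=Ru-RV\psi$, so
\[
\norm\psi_{H^{1/2}}\leq C\norm u+C\varepsilon\norm\psi_{H^{1/2}}.
\]
For small $\varepsilon$ we obtain $\norm\psi_{H^{1/2}}\leq C\norm u$, and then $\norm{\psi-Ru}\leq C\varepsilon\norm u$. Thus $\gap(D_b,D_g)\leq C\varepsilon$, and Lemma (\ref{reduction-lemma}) concludes the proof.
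\end{proof}

The following multiplier estimates are classical; compare \cite{Strichartz}. We denote the Bessel potential spaces by $H^{s,p}$.

\begin{lemma}\label{embed-lemma}
If $\omega$ satisfies \eqref{dini}, then $\norm f_\Mult\leq C\norm f_\omega$. If $d\geq2$, then $\norm f_\Mult\leq C(\norm f_\infty+\norm f_{H^{1/2,2d}})$.
\end{lemma}

\begin{proof}
By a partition of unity, we may work with compactly supported functions on $\R^d$. Put
\[
\mathscr Df(x)=\left(\int_{\R^d}\frac{|f(x)-f(y)|^2}{|x-y|^{d+1}}\,dy\right)^{1/2}.
\]
The $H^{1/2}$ norm of $\psi$ is equivalent to $\norm\psi_2+\norm{\mathscr D\psi}_2$, and
\[
\mathscr D(f\psi)\leq\norm f_\infty\mathscr D\psi+|\psi|\,\mathscr Df.
\]
Under \eqref{dini}, polar coordinates give $\norm{\mathscr Df}_\infty\leq C\norm f_\omega$, which proves the first claim. If $d\geq2$, then by H\"older's and Sobolev's inequalities,
\[
\norm{\psi\,\mathscr Df}_2\leq\norm\psi_{2d/(d-1)}\norm{\mathscr Df}_{2d}\leq C\norm\psi_{H^{1/2}}\norm{\mathscr Df}_{2d}.
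\]
Stein's theorem \cite{Stein} states that $\norm{\mathscr Df}_p\leq C\norm f_{H^{1/2,p}}$ for $\frac{2d}{d+1}<p<\infty$. We apply it with $p=2d$.
\end{proof}

\section{Continuity from the $C^0$ topology in dimensions one and two}

When $d\leq2$, the second sum in \eqref{frame-eq} is empty. Derivatives of the metric remain in the divergence term, and we remove them by a local gauge transformation.

Let $\mathbb D$ be the unit disc in $\C$, and let $\partial,\bar\partial$ be the Wirtinger derivatives. We use the following facts on the Cauchy transform $\mathcal Cv=\frac1{\pi z}*v$ and the Beurling transform $\mathcal B=\partial\mathcal C$ \cite[Chapter 4]{AIM}. We have $\bar\partial\mathcal Cv=v$, and $\mathcal C\bar\partial f=f$ for $f\in C_c^\infty(\C)$. The operator $\mathcal C$ is bounded from $L^{4/3}$ to $L^4$. It also maps $L^4(\mathbb D)$ boundedly into the bounded continuous functions, and these images are $O(1/|z|)$ at infinity. The operator $\mathcal B$ is bounded on $L^4$ and $L^{4/3}$; let $K\geq1$ bound both norms.

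The function $\sigma$ in the next proof is the classical logarithm of the derivative of a quasiconformal map \cite[Chapter V]{Ahlfors}. Estimating through a holomorphic parameter is an idea familiar from \cite{Astala}.

\begin{lemma}\label{beltrami-lemma}
Let $\mu\in C_c^\infty(\mathbb D)$ with $\norm\mu_\infty\leq1/(10K)$, and let $L_\mu=\bar\partial-\mu\partial-\frac12(\partial\mu)$. For each $f\in C_c^\infty(\mathbb D)$, there is $f_\mu\in C^\infty(\C)$ such that
\[
L_\mu f_\mu=\bar\partial f\quad\text{and}\quad\norm{f_\mu-f}_{L^2(\mathbb D)}\leq C\norm\mu_\infty\norm{\bar\partial f}_2,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $\mu\neq0$. Let $R=1/(2K\norm\mu_\infty)\geq5$. For complex $t$ with $|t|<2R$, define, by a Neumann series in $L^4$,
\[
\sigma_t=\mathcal C(1-t\mu\mathcal B)^{-1}(t\,\partial\mu).
\]
The argument of $\mathcal C$ is supported in $\supp\mu$. So $t\mapsto\sigma_t$ is holomorphic with values in the bounded continuous functions, $\sigma_0=0$, and $\sigma_t(z)=O(1/|z|)$. Moreover $\bar\partial\sigma_t=t\mu\,\partial\sigma_t+t\,\partial\mu$, so $\sigma_t$ is smooth by elliptic regularity.

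Let $|t|\leq R$ and $Z=e^{\sigma_t}$. Then $\bar\partial Z=\partial(t\mu Z)$. Hence $Z-1-\mathcal B(t\mu Z)$ is entire; it lies in $L^4$, so it vanishes. Therefore $\norm{Z-1}_4\leq\frac12(\norm{Z-1}_4+\pi^{1/4})$, which gives
\[
\int_{\mathbb D}|e^{\sigma_t}|^4\leq16\pi.
\]
Let $m(z)$ be the mean of $\max\{\Re\sigma_t(z),0\}$ over the circle $|t|=R$. By Jensen's inequality, $\int_{\mathbb D}e^{4m}\leq17\pi$. The mean of $\Re\sigma_t(z)$ over this circle is $0$, so the mean of $|\Re\sigma_t(z)|$ is $2m(z)$. By Schwarz's integral formula, $\sigma_1(z)$ is the mean of $\frac2{t-1}\Re\sigma_t(z)$. Thus $|\sigma_1|\leq4m/(R-1)$. Setting $\phi=e^{\sigma_1/2}$, we obtain
\[
|\phi^{\pm1}-1|\leq\frac{2m}{R-1}e^{m/2}\leq\frac{4e^m}{R-1},\qquad\text{hence}\qquad\norm{\phi^{\pm1}-1}_{L^4(\mathbb D)}\leq C\norm\mu_\infty.
\]

We have $L_\mu\phi=0$, so $L_\mu(\phi u)=\phi\,(\bar\partial-\mu\partial)u$ for every $u$. Put $k=\bar\partial f$ and
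\[
u=\mathcal C(1-\mu\mathcal B)^{-1}(k/\phi),\qquad f_\mu=\phi u.
\]
Then $(\bar\partial-\mu\partial)u=k/\phi$, so $u$ is smooth and $L_\mu f_\mu=k$. By H\"older's inequality, $\norm{k/\phi-k}_{4/3}\leq C\norm\mu_\infty\norm k_2$. The Neumann series in $L^{4/3}$ and the identity $f=\mathcal Ck$ now give $\norm{u-f}_4\leq C\norm\mu_\infty\norm k_2$ and $\norm u_4\leq C\norm k_2$. We conclude by writing $f_\mu-f=(\phi-1)u+(u-f)$.
\end{proof}

\begin{theorem}\label{surface-thm}
Let $d\leq2$, $g\in\mathcal R(M)$ and $F\in\mathcal I$. If $\norm{h-g}_\infty+\norm{G-F}$ is small enough, then
\[
\sprop\big(\X(h,G),\X(g,F)\big)\leq C\big(\norm{h-g}_\infty+\norm{G-F}\big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $\varepsilon=\norm{h-g}_\infty$, and define $b$ as in Theorem (\ref{mult-thm}), so that $\norm{b-1}_\infty\leq C\varepsilon$. By Lemmas (\ref{gap-lemma})(2) and (\ref{reduction-lemma}), it suffices to find, for each smooth spinor $\xi$, a smooth spinor $\eta$ with
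\begin{equation}\label{recovery-eq}
\norm{\xi-\eta}+\norm{D_g\xi-D_b\eta}\leq C\varepsilon\norm\xi_{H^1}.
\end{equation}
If $d=1$, then $b$ is a positive function and $D_b=b^{1/2}D_gb^{1/2}$ by \eqref{frame-eq}. We take $\eta=b^{-1/2}\xi$.

Let $d=2$. By a fixed partition of unity, we may assume that $\xi$ is supported in a fixed compact subset $S$ of $\mathbb D$, in an oriented chart containing $\overline{\mathbb D}$ in which $g=e^{2w}|dz|^2$. Take $e_1=e^{-w}\partial_x$ and $e_2=e^{-w}\partial_y$, and multiply the components of spinors by $e^w$. The measure becomes Lebesgue measure, and $X+\frac12\dv_gX$ becomes $\mathcal L_X=X+\frac12\dv X$, with the Euclidean divergence. In a suitable basis of $\C^2$, \eqref{frame-eq} reads
\[
D_b=\begin{pmatrix}0&-\mathcal L_{\bar E}\\\mathcal L_E&0\end{pmatrix},\qquad E=f_1+if_2=\alpha(\bar\partial-\mu\partial).
\]
For $b=1$, the field is $E_0=\alpha_0\bar\partial$ with $\alpha_0=2e^{-w}$. In general $|\alpha-\alpha_0|+|\mu|\leq C\varepsilon$ on $\mathbb D$. With the principal square root, the product rule gives $\mathcal L_E=\alpha^{1/2}L_\mu\alpha^{1/2}$.

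Fix $\chi,\chi'\in C_c^\infty(\mathbb D,[0,1])$ with $\chi=1$ near $S$ and $\chi'=1$ near $\supp\chi$. Let $\xi_1$ be the first component of $\xi$. Apply Lemma (\ref{beltrami-lemma}) to $\chi'\mu$ and $f=\alpha_0^{1/2}\xi_1$, and set $\psi=\alpha^{-1/2}f_{\chi'\mu}$. Then $\norm{\psi-\xi_1}_{L^2(\mathbb D)}\leq C\varepsilon\norm\xi_{H^1}$. Since $E(\chi)$ vanishes on $S$, the function $\eta_1=\chi\psi$ satisfies
\[
\mathcal L_E\eta_1=(\alpha/\alpha_0)^{1/2}\mathcal L_{E_0}\xi_1+E(\chi)(\psi-\xi_1).
\]
This proves \eqref{recovery-eq} for the first component. The second follows by complex conjugation.
\end{proof}

\section{Torsion as a limit of Riemannian metrics}

We now assume that $d\geq3$ and that \eqref{dini} fails. We first construct small planar curves which sweep out area at a prescribed rate. The choice of scales is the one introduced by Oskolkov \cite{Oskolkov}.

\begin{lemma}\label{area-lemma}
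Let $\varsigma\in\{-1,1\}$. There are smooth real functions $u_n,v_n$ on $\R$ such that $\norm{u_n}_\omega+\norm{v_n}_\omega\to0$, while
\[
W_n(t)=\int_0^t\big(v_n(s)u_n'(s)-\varsigma\big)\,ds
\]
converges to $0$ uniformly on $\R$.
\end{lemma}

\begin{proof}
By changing the sign of $v_n$, we may assume $\varsigma=1$. The function $\omega(t)/t$ is nonincreasing, and it is unbounded near $0$ since \eqref{dini} fails. Let $t_0=1$, and let $t_{k+1}$ be the largest $t\leq t_k$ such that
\[
\omega(t)\leq\tfrac12\omega(t_k)\quad\text{and}\quad\omega(t)/t\geq2\omega(t_k)/t_k.
\]
Put $w_k=\omega(t_k)$ and $\lambda_k=1/t_k$, so that $\lambda_{k+1}\geq4\lambda_k$. At least one of the two inequalities is an equality at $t_{k+1}$. The integral $\int_{t_{k+1}}^{t_k}\omega(t)^2t^{-2}\,dt$ is at most $4w_{k+1}^2\lambda_{k+1}$ in the first case, and at most $4w_k^2\lambda_k$ in the second. Hence $A_n=\sum_{k\leq n}w_k^2\lambda_k$ tends to infinity. Define
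\[
u_n(t)=\sqrt{2/A_n}\sum_{k\leq n}w_k\sin(\lambda_kt),\qquad v_n(t)=\sqrt{2/A_n}\sum_{k\leq n}w_k\cos(\lambda_kt).
\]
We have $\sum_kw_k\leq2\omega(1)$. For $t_{l+1}<s\leq t_l$, summing two geometric series gives
\[
\sum_kw_k\min\{2,\lambda_ks\}\leq2sw_l\lambda_l+4w_{l+1}\leq6\omega(s).
\]
Thus $\norm{u_n}_\omega+\norm{v_n}_\omega\leq C/\sqrt{A_n}$. Finally,
\[
v_nu_n'-1=\frac1{A_n}\Big(\sum_{j,k}w_jw_k\lambda_k\cos((\lambda_j+\lambda_k)t)+\sum_{j\neq k}w_jw_k\lambda_k\cos((\lambda_j-\lambda_k)t)\Big).
\]
Since $\lambda_k/|\lambda_j-\lambda_k|\leq\frac43$ for $j\neq k$, integration gives $|W_n|\leq\frac7{3A_n}(\sum_kw_k)^2$.
\end{proof}

Call a $3$-form \emph{elementary} if it equals $\varsigma\rho^2\,dx^1\wedge dx^2\wedge dx^3$, where $\varsigma=\pm1$, $(x^1,\ldots,x^d)$ is an oriented chart on a contractible open set $U$, and $\rho\in C_c^\infty(U,\R)$. This notion does not involve a metric.

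\begin{lemma}\label{elementary-lemma}
Let $g\in\mathcal R(M)$ and $F\in\mathcal I$. Let $T$ be a $3$-form and $S$ an elementary $3$-form. There are $h_n\in\mathcal R(M)$ with $\norm{h_n-g}_\omega\to0$ such that $\X(h_n,F,T)$ converges to $\X(g,F,T+S)$.
\end{lemma}

\begin{proof}
Write $S$ as above. The Gram--Schmidt process, applied to $dx^1,\ldots,dx^d$, gives an oriented $g$-orthonormal coframe $(e^j)$ on $U$, with dual frame $(e_j)$. There are smooth positive functions $\nu,m$ with
\[
dx^1=\nu e^1,\qquad dx^1\wedge dx^2\wedge dx^3=\nu m\,e^1\wedge e^2\wedge e^3.
\]
In particular $e_j(x^1)=\delta_{j1}\nu$ and $c_g(S)=\varsigma\rho^2\nu m\,C_1C_2C_3$.

Take $u_n,v_n,W_n$ from Lemma (\ref{area-lemma}), and let $\varepsilon_n$ be the sum of their supremum norms. For $s$ in a bounded interval, $t\in\R$ and $n$ large, put
\[
a=\sqrt{1+sv_n(t)},\qquad y=su_n(t),\qquad\vartheta=\tfrac12\big(su_n(t)+s^2W_n(t)\big),
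\]
and
\[
N(s,t)=\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\\sin\vartheta&\cos\vartheta\end{pmatrix}\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}\begin{pmatrix}1&y\\0&1\end{pmatrix}.
\]
We index the rows and columns of $N$ by $\{2,3\}$. Both $N-1$ and $\partial_sN$ are uniformly $O(\varepsilon_n)$, and $N(0,t)=1$. Let $\Omega=(\partial_tN)N^{-1}$. Conjugation by a rotation preserves the antisymmetric part of a $2\times2$ matrix, so
\begin{equation}\label{area-eq}
\Omega_{23}-\Omega_{32}=a^2\partial_ty-2\partial_t\vartheta=(1+sv_n)su_n'-su_n'-s^2(v_nu_n'-\varsigma)=\varsigma s^2.
\end{equation}

We now evaluate at $s=2\rho\sqrt m$ and $t=x^1$. Define $b$ by
\[
be_j=N_{j2}e_2+N_{j3}e_3\quad\text{for }j\in\{2,3\},\qquad be_j=e_j\quad\text{otherwise}.
\]
It equals the identity outside $\supp\rho$, so it extends to $M$, and $\norm{b-1}_\infty=O(\varepsilon_n)$. Let $h_n$ be the associated metric. It depends on $N$ only through $N^{\mathsf t}N$, which does not involve $\vartheta$. Hence $h_n-g=H(x,u_n(x^1),v_n(x^1))$ for a fixed smooth tensor-valued function $H$, which vanishes if $x\notin\supp\rho$ or if its last two arguments are zero. It follows that
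\[
\norm{h_n-g}_\omega\leq C(\norm{u_n}_\omega+\norm{v_n}_\omega)\longrightarrow0.
\]

We compute $D_b$ from Lemma (\ref{frame-lemma}). By the chain rule,
\[
e_p(N)=\delta_{p1}\nu\,\partial_tN+O(\varepsilon_n).
\]
Only the entries $b_{jp}$ with $j,p\in\{2,3\}$ are nonconstant, and $b_{j1}=\delta_{j1}$. Extending $\Omega$ by zeros, we therefore get from \eqref{gamma-eq}
\begin{align*}
\dv_gf_j&=\dv_ge_j+O(\varepsilon_n),\\
\gamma_{jkl}&=\gamma^0_{jkl}+\nu(\delta_{j1}\Omega_{kl}-\delta_{k1}\Omega_{jl})+O(\varepsilon_n).
\end{align*}
In \eqref{frame-eq}, the terms containing $\Omega$ occur only for $(j,k,l)=(1,2,3)$. By \eqref{area-eq}, they contribute exactly
\[
\tfrac14\nu(\Omega_{23}-\Omega_{32})C_1C_2C_3=\varsigma\rho^2\nu m\,C_1C_2C_3=c_g(S).
\]
Also $U_bc_{h_n}(T)U_b^*=\sum_{j<k<l}T(f_j,f_k,f_l)C_jC_kC_l=c_g(T)+O(\varepsilon_n)$. Hence
\[
U_b(D_{h_n}+c_{h_n}(T))U_b^*-(D_g+c_g(T+S))
\]
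is a first order differential operator whose coefficients are uniformly $O(\varepsilon_n)$. Lemma (\ref{gap-lemma})(2) with $\eta=\xi$, followed by Lemma (\ref{reduction-lemma}), gives the convergence.
\end{proof}

\begin{theorem}\label{torsion-thm}
Let $d\geq3$, and suppose that $\omega$ does not satisfy \eqref{dini}. For every $g\in\mathcal R(M)$, every $F\in\mathcal I$ and every smooth real $3$-form $T$, there are $h_n\in\mathcal R(M)$ such that
\[
\lim_{n\to\infty}\norm{h_n-g}_\omega=0\quad\text{and}\quad\lim_{n\to\infty}\sprop\big(\X(h_n,F),\X(g,F,T)\big)=0.
\]
\end{theorem}

\begin{proof}
By a partition of unity, $T$ is a finite sum of forms $f\,dx^1\wedge dx^2\wedge dx^3$, with $f$ compactly supported in an oriented contractible chart. (When $d>3$, we may need to reorder the coordinates and change the sign of the last one.) If $\chi$ is a cutoff equal to $1$ on $\supp f$ and $K>\norm f_\infty$, then $f=(\chi\sqrt{K+f})^2-(\chi\sqrt K)^2$. So $T=S_1+\cdots+S_k$ with each $S_j$ elementary.

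We argue by induction on $k$, for all metrics at once; the case $k=0$ is trivial. Let $\varepsilon>0$. Lemma (\ref{elementary-lemma}) gives $g'$ with $\norm{g'-g}_\omega<\varepsilon$ such that $\X(g',F,T-S_k)$ is within $\varepsilon$ of $\X(g,F,T)$. The induction hypothesis at $g'$ gives $h$ with $\norm{h-g'}_\omega<\varepsilon$ such that $\X(h,F)$ is within $\varepsilon$ of $\X(g',F,T-S_k)$. The triangle inequality completes the proof.
\end{proof}

\begin{remark}
When $d=3$, the product $C_1C_2C_3$ is the scalar $1$ or $-1$. The operators $D_g+c_g(T)$ are then exactly the operators $D_g+V$, with $V$ a smooth real function.
\end{remark}

It remains to see that these limits are different from $\X(g,F)$. The computation is known (see \cite{Bismut,HPS}), and we include it in our normalization.

\begin{lemma}\label{heat-lemma}
If $T\neq0$, then the operators of $\X(g,F,T)$ and $\X(g,F)$ do not have the same eigenvalues, counted with multiplicity.
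\end{lemma}

\begin{proof}
Let $B=c_g(T)$. The operators $(D_g+B)\otimes J$ and $\Phi(F)$ anticommute. So the heat trace of $\X(g,F,T)$ is $\Tr e^{-t(D_g+B)^2}$ times a positive function of $t$ which does not depend on $T$. It suffices to show that $\Tr e^{-t(D_g+B)^2}$ and $\Tr e^{-tD_g^2}$ are different functions of $t$.

Put $Y_j=-\frac12(C_jB+BC_j)$, and consider the metric connection $\widetilde\nabla_{e_j}=\nabla_{e_j}+Y_j$. Expanding the square in a synchronous frame and using Lichnerowicz's formula, we get $(D_g+B)^2=\widetilde\nabla^*\widetilde\nabla+V$, where
\[
V=\tfrac14\mathrm{scal}_g+B^2+\sum_jY_j^2+\tfrac12\sum_j[C_j,\nabla_{e_j}B].
\]
Write $B=\sum_IT_IC_I$, summed over increasing triples $I$, and $|T|^2=\sum_IT_I^2$. Then $Y_j=-\sum_{I\ni j}T_IC_jC_I$. A product of a positive even number of distinct $C_k$ is traceless, $C_I^2=1$, and $(C_jC_I)^2=-1$ for $j\in I$. With $r$ the rank of $\Sigma^gM$, this gives $\tr B^2=r|T|^2$ and $\sum_j\tr Y_j^2=-3r|T|^2$. Thus $\tr V=r(\frac14\mathrm{scal}_g-2|T|^2)$.

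The heat trace of $\widetilde\nabla^*\widetilde\nabla+V$ has the expansion \cite[Section 4.1]{Gilkey}
\[
(4\pi t)^{-d/2}\left(\int_M\tr\big(1+t(\tfrac16\mathrm{scal}_g-V)\big)\,\mathrm{vol}_g+O(t^2)\right)\qquad(t\to0^+).
\]
So the two heat traces differ by $(4\pi t)^{-d/2}\big(2rt\int_M|T|^2\,\mathrm{vol}_g+O(t^2)\big)$, which is nonzero for small $t$.
\end{proof}

\section{The threshold for continuity}

\begin{theorem}\label{main-thm}
Let $M$ be a closed connected spin manifold of dimension $d\geq1$, and fix one of the three products. Consider the map $(g,F)\in\mathcal R(M)\times\mathcal I\mapsto\X(g,F)$, with values in the metric spectral triples endowed with the spectral propinquity.
\begin{enumerate}
\item If $d\leq2$, this map is continuous for the $C^0$ topology on $\mathcal R(M)$.
\item If $d\geq3$ and $\omega$ is a modulus of continuity, it is continuous for the $C^\omega$ topology on $\mathcal R(M)$ if and only if
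\[
\int_0^1\frac{\omega(t)^2}{t^2}\,dt<\infty.
\]
If the integral diverges, the map is discontinuous at every point, even with $F$ held fixed.
\item In the cases of continuity, with $\norm{h-g}$ denoting $\norm{h-g}_\infty$ in (1) and $\norm{h-g}_\omega$ in (2), every $(g,F)$ has a neighborhood on which
\[
\sprop\big(\X(h,G),\X(g,F)\big)\leq C\big(\norm{h-g}+\norm{G-F}\big)^{1/2}.
\]
At no point can $\frac12$ be replaced by a larger exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
The continuity statements and the estimate follow from Theorem (\ref{surface-thm}), Theorem (\ref{mult-thm}) and Lemma (\ref{embed-lemma}).

Suppose that $d\geq3$ and the integral diverges. Choose $T\neq0$, and take $h_n$ from Theorem (\ref{torsion-thm}). Then $h_n\to g$ in $C^\omega$, while $\sprop(\X(h_n,F),\X(g,F))$ converges to $\sprop(\X(g,F,T),\X(g,F))$. This number is positive by Lemma (\ref{heat-lemma}) and Theorem (\ref{known-thm}).

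For the optimality of the exponent, let $h=(1+s)^{-2}g$ and $G=(1+s)F$, with $s>0$ small. Then $\norm{h-g}+\norm{G-F}=O(s)$, and the operator of $\X(h,G)$ is unitarily equivalent to $1+s$ times that of $\X(g,F)$. A fixed nonzero eigenvalue $\lambda$ of the latter lies at distance $|\lambda|s$ from the spectrum of the former. By Lemma (\ref{lower-lemma}), the spectral propinquity is at least a positive multiple of $\sqrt s$.
\end{proof}

\begin{corollary}
Let $d\geq3$, and consider the map $(g,F)\mapsto\X(g,F)$.
\begin{enumerate}
\item For $0<\alpha\leq1$, it is continuous for the $C^{0,\alpha}$ topology if and only if $\alpha>\frac12$. It is nowhere continuous for the $C^0$ topology.
\item For $1<p<\infty$ and $sp>d$, it is continuous for the $H^{s,p}$ topology if and only if $s\geq\frac12$.
\item It is continuous for the $C^0\cap H^{1/2,2d}$ topology, and hence for the $C^0\cap W^{1,d}$ topology.
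\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $\omega(t)=t^\alpha$. Assertion (3) follows from Theorem (\ref{mult-thm}), Lemma (\ref{embed-lemma}) and the embedding $W^{1,d}\subseteq H^{1/2,2d}$. If $sp>d$ and $s\geq\frac12$, then $H^{s,p}(M)$ embeds in $C^0\cap H^{1/2,2d}$. If $s<\frac12$, then $C^{0,1/2}(M)$ embeds in $H^{s,p}(M)$. This proves (2).
\end{proof}

The same threshold governs the eigenvalues alone.

\begin{corollary}
In each case of continuity above, if $(h_n,G_n)\to(g,F)$, then the eigenvalues of $\X(h_n,G_n)$ converge with multiplicity to those of $\X(g,F)$, in the sense of Theorem (\ref{known-thm}).

If $d\geq3$ and \eqref{dini} fails, then for every $(g,F)$ there are $h_n\to g$ in $C^\omega$ and a compact interval, with endpoints outside the spectrum of $\X(g,F)$, in which $\X(h_n,F)$ and $\X(g,F)$ have different numbers of eigenvalues, counted with multiplicity, for all large $n$.
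\end{corollary}

\begin{proof}
The first claim follows from Theorem (\ref{known-thm}). For the second, take $T\neq0$ and $h_n$ as in Theorem (\ref{torsion-thm}). By Lemma (\ref{heat-lemma}), some real number has different multiplicities, possibly zero, for $\X(g,F,T)$ and $\X(g,F)$. Apply Theorem (\ref{known-thm}) on a small interval centered at that number.
\end{proof}

\begin{remark}
As in \cite{Lat26}, all metrics here are smooth, and only the topology on them varies. We do not classify all limits of spectral triples along uniformly convergent sequences of metrics. Nor do we decide the case of the topologies $C^0\cap W^{1,p}$ with $p<d$ and $d\geq3$.
\end{remark}

\end{document}
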